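\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Huang--Levin--Xiao Diophantine Approximation Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Huang, Levin, and Xiao proved a Diophantine approximation inequality for a curve on a surface together with a zero-dimensional subscheme of that curve. We deduce their inequality from the Subspace Theorem by means of one telescoping sum of dimensions. The proof uses neither the Filtration Lemma nor any fact about regular sequences beyond their definition, and it is valid in every dimension. As applications, the same sum gives an inequality for a divisor and a point of arbitrary multiplicity on it, and the Ru--Vojta inequality for surfaces.
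\end{abstract}

\section{Introduction}

Many approximation inequalities on projective varieties are proved by applying one theorem, due to Schmidt and Schlickewei \cite{Schl77}, to a well-chosen basis of a linear system.

\begin{theorem}[Schmidt Subspace Theorem]\label{subspace}
Fix a number field $K$, a finite set $S$ of its places, and $\varepsilon>0$. Suppose that at each $v\in S$ we are given hyperplanes $H_{0,v},\ldots,H_{n,v}$ of $\bP^n_K$ in general position. Then
\[
\sum_{v\in S}\sum_{i=0}^n\lambda_{H_{i,v},v}(P)<(n+1+\varepsilon)h(P)
\]
for every $P\in\bP^n(K)$ outside some finite union of hyperplanes.
\end{theorem}

As usual, $h$ is the logarithmic height and the $\lambda_{H,v}$ are local heights. Corvaja and Zannier \cite{CZ04a} and Evertse and Ferretti \cite{EF08} obtained versions for hypersurfaces. Using filtrations of Autissier \cite{Aut11}, Ru and Vojta \cite{RV20} treated properly intersecting divisors, each weighted by its beta constant (Definition~\ref{betadef}), and closed subschemes were allowed in \cite{RW22,Voj23}. An inequality of Heier and Levin \cite{HL21} also admits nested subschemes, but its weights are Seshadri constants.

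Huang, Levin, and Xiao found an inequality that has beta constants as weights and admits nested subschemes. They applied it to greatest common divisors, integral points, and unit equations. Their main theorem \cite[Theorem 1.4]{HLX24} is the case $\dim X=2$ of the following statement.

\begin{theorem}[Main Theorem]\label{main}
Let $A$ be a big Cartier divisor on a projective variety $X$ over a number field $K$. Suppose that for each $v$ in a finite set $S$ of places of $K$ we are given a regular chain $D_v\supset Y_v$ of nonempty closed subschemes of $X$ (Definition~\ref{chaindef}). Then for every $\varepsilon>0$, the inequality
\[
\sum_{v\in S}\Big(\beta(A,D_v)\lambda_{D_v,v}(P)+\big(\beta(A,Y_v)-\beta(A,D_v)\big)\lambda_{Y_v,v}(P)\Big)<(1+\varepsilon)h_A(P)
\]
holds for all $P\in X(K)$ outside a proper Zariski-closed subset of $X$.
\end{theorem}

Our purpose is to give a simpler proof. For comparison, the proof in \cite{HLX24} has four steps.
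\begin{enumerate}
\item The field is enlarged, and $Y_v$ is replaced by a subscheme supported at a single rational point.
\item The Filtration Lemma of Corvaja and Zannier \cite[Lemma 3.2]{CZ04b} supplies a basis of $H^0(X,\cO(NA))$ adapted to the filtrations by order of vanishing along $D_v$ and along $Y_v$.
\item A multiple of $D_v$ is subtracted from the divisor of this basis, and the order of the residual divisor along $Y_v$ is estimated. This needs an approximate additivity of orders \cite[Lemma 2.17]{HLX24}. That lemma comes from a computation of colon ideals \cite[Lemma 2.9]{HLX24}, which rests on the structure theorem for the associated graded ring of a regular sequence \cite[Theorem 27]{Mat80}.
\item The Subspace Theorem is applied, with $N$ large.
\end{enumerate}
The only other treatment we know of is the higher-dimensional extension of Wang and Xiao \cite{WX25}, which keeps these steps (in their analytic form) and adds Autissier's filtrations; see \cite{WX26} for its arithmetic sequel.

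We keep the last step and replace the first three by a count. Fix a chain $D\supset Y$, and let $d_{a,b}$ be the dimension of the space of sections of $\cO(NA)$ vanishing on $aD+bY$. For $b\geq1$, dividing these sections by the equation of $aD$ and restricting to $D$ gives a space of dimension $d_{a,b}-d_{a+1,b-1}$. Along the line $a+b=m$ these dimensions telescope to
\[
d_{0,m}-d_{m,0}.
\]
Summed over $m$ and normalized, this is the coefficient $\beta(A,Y)-\beta(A,D)$ of the theorem. Each basis vector is chosen from the start to vanish on some $aD+bY$, so no residual divisor has to be estimated, and the support of $Y$ plays no role.

Several ingredients come from earlier work. The general strategy is that of Corvaja--Zannier and Ru--Vojta. Lemma~\ref{ideallemma}, which we prove directly, is equivalent to the simplest case of \cite[Lemma 2.9]{HLX24}. Restricting to $D$ and then measuring vanishing along $Y$ is the construction behind Okounkov bodies \cite{LM09} and the refinements of Abban and Zhuang \cite[Example 2.15]{AZ22}. Lifting bases from successive quotients is also a standard way to prove the Filtration Lemma, and our basis turns out to be adapted to both filtrations of step 2, although we never use this. Our contribution is the telescoping count, which makes steps 1--3 unnecessary.

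The count works over any field. It can therefore replace the same steps for the Second Main Theorem analogue \cite[Theorem 1.7]{HLX24}, but we treat only number fields here.

Section~\ref{sec:back} recalls heights and regular chains. Section~\ref{sec:beta} contains the count, and Section~\ref{sec:main} completes the proof of Theorem~\ref{main}. Section~\ref{sec:app}, which is not needed for that proof, gives two further applications of the method.

\section{Background}\label{sec:back}

Varieties are integral. We write $\cI_W$ for the ideal sheaf of a closed subscheme $W$. The relation $W\subset W'$ means $\cI_{W'}\subset\cI_W$, and $W+W'$ is the subscheme with ideal $\cI_W\cI_{W'}$. For a Cartier divisor $L$ on $X$, we view $\cO(L)\otimes\cI_W$ as a subsheaf of $\cO(L)$. Its nonzero global sections are the sections $s$ with $\dv(s)\supset W$.

\subsection{Heights and the Subspace Theorem}

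Let $X$ be a projective variety of positive dimension over a number field $K$. A closed subscheme $W\neq X$ has, at each place $v$, a local height $\lambda_{W,v}$ on $X(K)\setminus\Supp W$ \cite{Sil87}. It is defined up to $O(1)$, is bounded below, and is the usual local height if $W$ is a Cartier divisor. Moreover,
\begin{equation}\label{heights}
\lambda_{W+W',v}=\lambda_{W,v}+\lambda_{W',v}+O(1),\qquad
\lambda_{W,v}\leq\lambda_{W',v}+O(1)\ \text{ if }W\subset W'.
\end{equation}
If $A$ is big, a set of $K$-points on which $h_A$ is bounded above is not Zariski dense. This is Northcott's theorem, since a multiple of $A$ is linearly equivalent to an ample divisor plus an effective one.

Like \cite{HLX24}, we use Theorem~\ref{subspace} in its standard formulation for linear systems.

\begin{theorem}[{\cite[Theorem 2.10]{RV20}}]\label{linear}
Let $L$ be a Cartier divisor on $X$ with $\ell=h^0(L)\geq1$, and let $\eta>0$. For each $v$ in a finite set $S$ of places, let $s_{1,v},\ldots,s_{\ell,v}$ be a basis of $H^0(X,\cO(L))$. Then
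\[
\sum_{v\in S}\sum_{i=1}^{\ell}\lambda_{\dv(s_{i,v}),v}(P)\leq(\ell+\eta)h_L(P)+O(1)
\]
for all $P\in X(K)$ outside a proper Zariski-closed subset.
\end{theorem}

This is Theorem~\ref{subspace} pulled back along the rational map defined by $|L|$. The assumption in \cite{RV20} that $S$ contains the archimedean places is harmless: local heights are bounded below, so one may add places to $S$ and use any basis there.

\subsection{Regular Chains}

We need \cite[Definition 2.14]{HLX24} only for chains of length two.

\begin{definition}\label{chaindef}
Closed subschemes $D\supset Y$ of a variety $X$ form a \emph{regular chain} if $D$ is an effective Cartier divisor and, at each point $x$ of $Y$, we have $\cI_{D,x}=(f)$ and $\cI_{Y,x}=(f,g)$, where $g$ is not a zero divisor modulo $f$.
\end{definition}

\begin{lemma}\label{ideallemma}
Let $D\supset Y$ be a regular chain, with ideals $\cI=\cI_D$ and $\cJ=\cI_Y$. For $a\geq0$ and $b\geq1$,
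\[
\cI^a\cJ^b\cap\cI^{a+1}=\cI^{a+1}\cJ^{b-1}.
\]
\end{lemma}

\begin{proof}
The inclusion $\supset$ holds because $\cI\subset\cJ$, and away from $Y$ both sides equal $\cI^{a+1}$. At a point of $Y$, an element of $\cI^a\cJ^b$ has the form $f^a(fu+g^bw)$ with $u\in(f,g)^{b-1}$. If $f^{a+1}$ divides it, then $f$ divides $g^bw$, so $w=fw'$ for some $w'$. The element is then $f^{a+1}(u+g^bw')\in f^{a+1}(f,g)^{b-1}$.
\end{proof}

\section{Beta constants and a dimension count}\label{sec:beta}

In this section $X$ is a projective variety over any field. For a Cartier divisor $L$ and a nonempty closed subscheme $W\neq X$, put
\[
\sigma(L,W)=\sum_{m\geq1}h^0(X,\cO(L)\otimes\cI_W^m).
\]
The terms vanish for large $m$, by Krull's intersection theorem.

\begin{definition}[\cite{RV20,RW22}]\label{betadef}
The \emph{beta constant} of $W$ with respect to a big Cartier divisor $A$ is the nonnegative real number
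\[
\beta(A,W)=\liminf_{N\to\infty}\frac{\sigma(NA,W)}{Nh^0(NA)}.
\]
\end{definition}

\begin{lemma}\label{count}
Let $D\supset Y$ be a regular chain of nonempty closed subschemes of $X$, and let $L$ be a Cartier divisor. Then $H^0(X,\cO(L))$ has a basis $s_1,\ldots,s_\ell$ with
\[
\sum_{i=1}^{\ell}\dv(s_i)\supset\sigma(L,D)\,D+\big(\sigma(L,Y)-\sigma(L,D)\big)\,Y.
\]
\end{lemma}

\begin{proof}
For $a,b\geq0$ let
\[
V_{a,b}=H^0(X,\cO(L)\otimes\cI_D^a\cI_Y^b),\qquad d_{a,b}=\dim V_{a,b}.
\]
Only finitely many of these spaces are nonzero, as $V_{a,b}\subset V_{a,0}\cap V_{0,b}$. Let $\overline V_{a,b}$ be the image of $V_{a,b}$ in $V_{a,0}/V_{a+1,0}$. For $b\geq1$, Lemma~\ref{ideallemma} says that the kernel of $V_{a,b}\to\overline V_{a,b}$ is $V_{a+1,b-1}$. Hence
\begin{equation}\label{rank}
\dim\overline V_{a,b}=d_{a,b}-d_{a+1,b-1}.
\end{equation}

For each $a$, build a basis of $V_{a,0}/V_{a+1,0}$ by successively extending bases along the chain $\cdots\subset\overline V_{a,1}\subset\overline V_{a,0}$. Lift each vector added at the stage $\overline V_{a,b}$ to $V_{a,b}$, and give the lift the label $(a,b)$. Taken over all $a$, the lifts form a basis $s_1,\ldots,s_\ell$ of $V_{0,0}$. If $s_i$ has label $(a_i,b_i)$, then $\dv(s_i)\supset a_iD+b_iY$, so it remains to add up the labels.

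Exactly $d_{a,0}$ indices $i$ have $a_i\geq a$. Therefore $\sum_ia_i=\sum_{a\geq1}d_{a,0}=\sigma(L,D)$. Exactly $\dim\overline V_{a,b}$ indices have $a_i=a$ and $b_i\geq b$. Using \eqref{rank} and telescoping along each line $a+b=m$, we get
\[
\sum_ib_i=\sum_{a\geq0,\ b\geq1}(d_{a,b}-d_{a+1,b-1})=\sum_{m\geq1}(d_{0,m}-d_{m,0})=\sigma(L,Y)-\sigma(L,D).\qedhere
\]
\end{proof}

\begin{example}
On $\bP^2$ take $D=\{x=0\}$, $Y=\{x=y=0\}$, and $L$ of degree $N$. We may use the basis of monomials, with $x^ay^bz^{N-a-b}$ labelled $(a,b)$. Both sides of \eqref{rank} count the monomials $x^ay^jz^{N-a-j}$ with $j\geq b$. By symmetry $\sum a_i=\sum b_i=N\ell/3$, in agreement with $\beta(\cO(1),D)=\frac13$ and $\beta(\cO(1),Y)=\frac23$.
\end{example}

\section{The Main Result}\label{sec:main}

We restate Theorem~\ref{main} with its terms regrouped, so that each beta constant multiplies a function that is bounded below.

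\begin{theorem}\label{restated}
Under the hypotheses of Theorem~\ref{main}, put
\[
\Lambda_v=\beta(A,D_v)\,(\lambda_{D_v,v}-\lambda_{Y_v,v})+\beta(A,Y_v)\,\lambda_{Y_v,v}.
\]
Then for every $\varepsilon>0$ we have $\sum_{v\in S}\Lambda_v(P)<(1+\varepsilon)h_A(P)$ for all $P\in X(K)$ outside a proper Zariski-closed subset.
\end{theorem}

\begin{proof}
Choose $0<\delta<1$ with $\frac{1+\delta}{1-\delta}<1+\varepsilon$. By Definition~\ref{betadef} we can fix $N$ such that $\ell=h^0(NA)\geq1$ and
\[
\sigma(NA,W)\geq(1-\delta)N\ell\,\beta(A,W)
\]
whenever $W$ is one of the finitely many subschemes $D_v$, $Y_v$. For $v\in S$, let $s_{1,v},\ldots,s_{\ell,v}$ be the basis that Lemma~\ref{count} gives for $L=NA$ and $D_v\supset Y_v$. By \eqref{heights}, away from $D_v$ and the zeros of these sections,
\begin{align*}
\sum_{i=1}^{\ell}\lambda_{\dv(s_{i,v}),v}
&\geq\sigma(NA,D_v)\,(\lambda_{D_v,v}-\lambda_{Y_v,v})+\sigma(NA,Y_v)\,\lambda_{Y_v,v}+O(1)\\
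&\geq(1-\delta)N\ell\,\Lambda_v+O(1).
\end{align*}
The second inequality holds because $\lambda_{D_v,v}-\lambda_{Y_v,v}$ and $\lambda_{Y_v,v}$ are bounded below. Sum over $v$ and apply Theorem~\ref{linear} with $\eta=\delta\ell$. Since $h_{NA}=Nh_A+O(1)$, we obtain
\[
\sum_{v\in S}\Lambda_v(P)\leq\frac{1+\delta}{1-\delta}\,h_A(P)+O(1)
\]
outside a proper Zariski-closed subset. The right side is less than $(1+\varepsilon)h_A(P)$ except on a set where $h_A$ is bounded above. As $A$ is big, that set is not Zariski dense.
\end{proof}

\section{Applications}\label{sec:app}

The count can also be made along lines of other slopes. Throughout this section $X$, $K$, $S$, and $A$ are as in Theorem~\ref{main}, and $\varepsilon>0$. We use the convention $\cJ^j=\cO_X$ for an ideal sheaf $\cJ$ and $j\leq0$.

\begin{theorem}\label{slope}
For each $v\in S$, let $D_v$ be a nonzero effective Cartier divisor, $Y_v\neq X$ a nonempty closed subscheme, and $k_v\geq0$ an integer, such that
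\begin{equation}\label{kcond}
\cI_{Y_v}^b\cap\cI_{D_v}=\cI_{D_v}\cI_{Y_v}^{b-k_v}\qquad\text{for all }b\geq0.
\end{equation}
Then for all $P\in X(K)$ outside a proper Zariski-closed subset,
\[
\sum_{v\in S}\Big(\beta(A,D_v)\lambda_{D_v,v}(P)+\big(\beta(A,Y_v)-k_v\beta(A,D_v)\big)\lambda_{Y_v,v}(P)\Big)<(1+\varepsilon)h_A(P).
\]
\end{theorem}

\begin{proof}
Drop the index $v$ and choose a labelled basis as in Lemma~\ref{count}. As before, $\sum_ia_i=\sigma(L,D)$. Multiplying \eqref{kcond} by the invertible ideal $\cI_D^a$ shows that $\dim\overline V_{a,b}=d_{a,b}-d_{a+1,b-k}$, where $d_{a,j}=d_{a,0}$ for $j\leq0$. Thus
\[
\sum_ib_i=\sum_{a\geq0,\ b\geq1}(d_{a,b}-d_{a+1,b-k})=\sum_{b\geq1}d_{0,b}-k\sum_{a\geq1}d_{a,0}=\sigma(L,Y)-k\sigma(L,D).
\]
The case $b=k$ of \eqref{kcond} gives $kY\subset D$, so $\lambda_{D,v}-k\lambda_{Y,v}$ is bounded below. The proof of Theorem~\ref{restated} now applies with this function in place of $\lambda_{D,v}-\lambda_{Y,v}$.
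\end{proof}

A singular point of a curve, taken with its reduced structure, does not form a regular chain with that curve. The first corollary allows such pairs.

\begin{corollary}
For each $v\in S$, let $Q_v$ be a nonsingular closed point of $X$, and let $D_v$ be a nonzero effective Cartier divisor of multiplicity $k_v$ at $Q_v$. Then the conclusion of Theorem~\ref{slope} holds with $Y_v=Q_v$.
\end{corollary}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $Q_v$ and let $f$ be a local equation of $D_v$. The order of vanishing at a nonsingular point is additive, so $fu\in\mathfrak m^b$ if and only if $u\in\mathfrak m^{b-k_v}$. This is \eqref{kcond} at $Q_v$, and \eqref{kcond} is trivial elsewhere.
\end{proof}

The second corollary is the case of two divisors in the theorem of Ru and Vojta \cite{RV20}. Recall that two effective Cartier divisors intersect properly if their local equations form a regular sequence at every common point.

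\begin{corollary}
For each $v\in S$, let $D_v$ and $E_v$ be nonzero effective Cartier divisors that intersect properly. Then for all $P\in X(K)$ outside a proper Zariski-closed subset,
\[
\sum_{v\in S}\Big(\beta(A,D_v)\lambda_{D_v,v}(P)+\beta(A,E_v)\lambda_{E_v,v}(P)\Big)<(1+\varepsilon)h_A(P).
\]
\end{corollary}

\begin{proof}
A regular sequence $f,g$ satisfies $(g^b)\cap(f)=(fg^b)$. Hence \eqref{kcond} holds with $Y_v=E_v$ and $k_v=0$.
\end{proof}

On a surface, no three properly intersecting divisors have a common point, so a point can be $v$-adically close to at most two of them. The last corollary therefore gives the Ru--Vojta inequality for surfaces, again without the Filtration Lemma; compare \cite[Corollary 4.2]{HLX24}.

\end{document}
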